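\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,enumitem,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm II}}
\newcommand{\III}{{\rm III}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title[Lattice double bubbles of arbitrary sizes]{Lattice double bubbles of arbitrary sizes: minimal perimeter and sharp fluctuation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the minimal perimeter in the double-bubble problem on the square lattice, for arbitrary sizes of the two sets and for every interaction parameter $\beta\in(0,1)$, and we exhibit explicit minimisers. Every minimiser with $N$ points differs from a Wulff shape by $O(N^{3/4})$ points. For each $\beta$ and each fixed ratio of the sizes, we find the exact order of the largest distance between two minimisers: it is $N^{1/3}$, $N^{2/3}$, $N^{3/4}$, or $N$. For equal sizes, it is $N^{3/4}$ if $\beta$ is rational and $N^{1/3}$ if $\beta$ is irrational.
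\end{abstract}

\maketitle

\section{Introduction}

Two regions of Euclidean space with prescribed volumes have least total boundary when they form a standard double bubble \cite{Foisy,Hutchings,Reichardt}. If length in the plane is measured in the $\ell^1$ norm, three different shapes occur, depending on the ratio of the volumes \cite{Morgan98,Duncan0}. A weight on the interface was considered in \cite{Wecht}, and the minimisers for all weights and ratios were classified in \cite{FGS2}.

This paper deals with the lattice version of the problem, as formulated by Friedrich, G\'orny, and Stefanelli \cite{FGS}. For disjoint $D,D'\subset\Z^2$, let $Q(D,D')$ count the pairs in $D\times D'$ at distance $1$. Given $\beta\in(0,1)$ and integers $N_A\ge N_B\ge1$, one has to solve
\begin{equation}\label{eq:dbp}
\min\{P(A,B)\colon A,B\subset\Z^2,\ A\cap B=\emptyset,\ \#A=N_A,\ \#B=N_B\},
\end{equation}
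where
\[
P(A,B)=Q(A,A^c)+Q(B,B^c)-2\beta Q(A,B).
\]
Throughout, $2f$ is the minimum in \eqref{eq:dbp}, and we set
\[
N=N_A+N_B,\qquad \gamma=1-\beta,\qquad r=N_B/N_A.
\]
Minimisers need not be unique. The \emph{distance} of two pairs is
\[
\dist\big((A,B),(A',B')\big)=\min_T\big(\#(A\triangle TA')+\#(B\triangle TB')\big),
\]
where $T$ runs over the isometries of $\Z^2$. The \emph{fluctuation} $\Phi=\Phi(N_A,N_B)$ is the largest distance between two minimisers.

In \cite[Theorem 1.1]{FGS}, minimisers are shown to be connected for all values of the parameters. Under the assumptions $N_A=N_B$ and $\beta\le1/2$, the same theorem gives the value of $f$, an explicit minimiser, and the bounds $\Phi\le CN^{3/4}$ for rational $\beta$ and $\Phi\le CN^{1/2}$ for irrational $\beta$. For $\beta=1/2$ and unequal sizes, Duncan, O'Dwyer, and Procaccia \cite{Duncan} locate $2f$ among three consecutive integers, assuming large sizes if $r>1/2$. The partial state of the discrete theory is pointed out in \cite{FGS2}. For a single set, fluctuations are of order $N^{3/4}$ \cite{Schmidt,Mainini,Cicalese}. For a single crystal on a substrate, Friedrich, Kreutz, and Stefanelli \cite{FKS} obtained the order $N^{3/4}$ for a rational interaction parameter, and bounds $N^{1/3\pm\delta}$, for any $\delta>0$, for an algebraic irrational one.

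We remove both assumptions of \cite{FGS} and determine the sharp fluctuation laws. To state the results, we recall the three \emph{Wulff shapes} $(\mathcal A,\mathcal B)$ of Figure \ref{fig:wulff}. They are described by the numbers
\begin{align*}
H_\I&=\sqrt{N/(1+\gamma)},& h_\I&=H_\I,& E_\I&=2\sqrt{(1+\gamma)N},\\
H_\II&=\sqrt{N_A},& h_\II&=\sqrt{N_B/\gamma},& E_\II&=2\sqrt{N_A}+2\sqrt{\gamma N_B},\\
H_\III&=\sqrt N,& h_\III&=\sqrt{N_B},& E_\III&=2\sqrt N+2\gamma\sqrt{N_B},
\end{align*}
where type II exists only for $r\le\gamma$. For $X\in\{\I,\II\}$, the shapes of type $X$ are
\[
\mathcal A=[-N_A/H_X,0]\times[0,H_X],\qquad \mathcal B=[0,N_B/h_X]\times[t,t+h_X]
\]
with $0\le t\le H_X-h_X$. The shape of type III is $\mathcal B=[0,h_\III]^2$, $\mathcal A=[0,H_\III]^2\setminus\mathcal B$. The weighted perimeter of type $X$ is $2E_X$. Types I and II coincide for $r=\gamma$, and $E_\II<E_\I$ for $r<\gamma$. We write $E$ for the least $E_X$ among the existing types. By \cite{FGS2}, $2E$ is the minimum of the continuous problem. Which types attain $E$ depends on $r$ and $\beta$ only.

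\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw (0,0) rectangle (1.5,2); \draw[fill=gray!25] (1.5,0) rectangle (2.7,2);
\node at (1.35,-0.4) {I};
\draw (4,0) rectangle (6,2); \draw[fill=gray!25] (6,0.2) rectangle (6.8,1.7);
\node at (5.4,-0.4) {II};
\draw (8.1,0) rectangle (10.2,2.1); \draw[fill=gray!25] (8.1,0) rectangle (8.85,0.75);
\node at (9.15,-0.4) {III};
\end{tikzpicture}
\caption{The three Wulff shapes, with $\mathcal B$ shaded}\label{fig:wulff}
\end{figure}

For integers $h\ge1$ and $w\ge0$ we define
\begin{align*}
\varphi(h)&=\gamma\big(\ce{N_A/h}+\ce{N_B/h}\big)+\beta\ce{N/h}+(1+\gamma)h,\\
s(h,w)&=\big\lceil 2\sqrt{N_A+(N_B-wh)_+}\,\big\rceil,\\
\psi(h,w)&=s(h,w)+\beta w+\gamma\big(h+\ce{N_B/h}\big).
\end{align*}

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1)$ and $N_A\ge N_B\ge1$.
\begin{enumerate}[label={\rm\roman*},leftmargin=2em,itemsep=4pt]
\item {\rm(Minimal perimeter)} One has
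\begin{equation}\label{eq:formula}
f=\min\Big\{\min_{h\ge1}\varphi(h),\ \min_{\substack{N_B\le h^2<N_A\\ 0\le w\le\ce{N_B/h}}}\psi(h,w)\Big\},
\end{equation}
where the second inner minimum is omitted if its range is empty.

\item {\rm(Explicit solution)} The pair constructed in Proposition \ref{prop:equiv} solves \eqref{eq:dbp} when applied to the profile \eqref{eq:zphi} or \eqref{eq:zpsi}, according to which term attains \eqref{eq:formula}. In the first case, $A$ and $B$ lie in two rectangles of height $h$ sharing at most one column. In the second case, $A$ lies in a rectangle whose sides differ by at most $1$, and $B$ lies in a rectangle of height $h$ protruding from it by $w$ columns.

\item {\rm(Distance from the Wulff shapes)} The number $\eps:=f-E$ belongs to $[0,4]$. For every minimiser $(A,B)$ there is a Wulff shape $(\mathcal A,\mathcal B)$, of a type $X$ with $E_X\le f$, such that
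\[
\dist\big((A,B),(\mathcal A\cap\Z^2,\mathcal B\cap\Z^2)\big)\le C_\beta\big(\sqrt\eps\,N^{3/4}+N^{1/2}\big).
\]
Moreover, $B$ differs from an isometric copy of $\mathcal B\cap\Z^2$ by at most $C_\beta N_B^{3/4}$ points.

\item {\rm(Fluctuations at fixed ratio)} Let $r=j/k$ with coprime integers $1\le j\le k$, and let $(N_A,N_B)=(km,jm)$. Then
\[
0<\limsup_{m\to\infty}N^{-\kappa}\,\Phi(km,jm)<\infty,
\]
where $\kappa$ is given by the following table, which covers all cases.
\[
\begin{array}{ll|cc}
&&\beta\in\Q&\beta\notin\Q\\ \hline
{\rm(a)}& r\ge\gamma\ \text{and}\ E_\I<E_\III&3/4&1/3\\
{\rm(b)}& r\ge\gamma\ \text{and}\ E_\I=E_\III&1&2/3\\
{\rm(c)}& r<\gamma\ \text{and}\ E_\II\le E_\III&1&1\\
{\rm(d)}& \text{only type {\rm III} attains }E&3/4&3/4
\end{array}
\]

\item {\rm(Fluctuations at varying ratio)} Let $\beta\notin\Q$, and let $J$ be a compact subset of $J_\beta=\{r\in(\gamma,1]\colon E_\I<E_\III\}$. Then $\Phi\le C_{\beta,J}N^{1/2}$ whenever $N_B/N_A\in J$. For each rational $r\in J_\beta$, the order $N^{1/2}$ is attained along a sequence of sizes with $N\to\infty$ and $N_B/N_A\to r$.
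\end{enumerate}
\end{theorem}

For equal sizes, we obtain the following.

\begin{corollary}[Equal sizes]\label{cor:equal}
Let $N_A=N_B=n$. For every $\beta\in(0,1)$,
\begin{equation}\label{eq:equal}
2f=\min_{h\ge1}\big(4\ce{n/h}+2h(2-\beta)\big).
\end{equation}
Moreover, $0<\limsup_{n\to\infty}n^{-\kappa}\Phi(n,n)<\infty$, with $\kappa=3/4$ for rational $\beta$ and $\kappa=1/3$ for irrational $\beta$.
\end{corollary}

Thus the formula of \cite{FGS} holds in the whole range of $\beta$. The sharpness of the exponent $3/4$ was left open there. For irrational $\beta$, the bound $n^{1/2}$ is asserted to be sharp in \cite[Section 9]{FGS}, but the example offered in support requires rational $\beta$. Corollary \ref{cor:equal} shows that the true order is $n^{1/3}$.

The proof starts from the count of rows and columns that also underlies \cite{FGS} and, in the form of slicing, \cite{FGS2}. In Section \ref{sec:equiv} we show that this count turns \eqref{eq:dbp} into an equivalent problem in six integers. Section \ref{sec:perimeter} solves that problem and proves Theorem \ref{thm:main}.i--ii. Section \ref{sec:wulff} proves Theorem \ref{thm:main}.iii. The exponent $1/3$ comes from the gaps between the areas of optimal rectangles, a mechanism found in \cite{FKS}. In Section \ref{sec:rect} we estimate these gaps for every irrational parameter, with no loss in the exponent. Theorem \ref{thm:main}.iv--v is proved in Section \ref{sec:law}.

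Besides classical facts on Diophantine approximation \cite[Chapters X and XI]{HW}, we use one earlier result: if $(A,B)$ is a minimiser, then $A$, $B$, and $A\cup B$ are connected \cite[Theorem 1.1.i]{FGS}.

\section{An equivalent formulation}\label{sec:equiv}

For finite $D\subset\Z^2$, let $\Per(D)=Q(D,D^c)$, and let $\pi_1D,\pi_2D\subset\Z$ be the projections of $D$. We call $D$ \emph{line-convex} if it meets each row and each column in a possibly empty interval. Counting boundary edges line by line gives
\begin{equation}\label{eq:lines}
\Per(D)\ge2\,\#\pi_1D+2\,\#\pi_2D,
\end{equation}
with equality exactly for line-convex sets. Furthermore,
\begin{equation}\label{eq:three}
P(A,B)=\gamma\Per(A)+\gamma\Per(B)+\beta\Per(A\cup B).
\end{equation}

A \emph{profile} is a vector $z=(a_1,a_2;b_1,b_2;p_1,p_2)\in\Z^6$ with $a_i,b_i\ge1$ and $0\le p_i\le\min\{a_i,b_i\}$. For $z\in\mathbb R^6$ we put
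\[
F(z)=a_1+a_2+b_1+b_2-\beta(p_1+p_2),\qquad S(z)=a_1a_2+b_1b_2-p_1p_2.
\]
A profile is \emph{admissible} if
\begin{equation}\label{eq:adm}
a_1a_2\ge N_A,\qquad b_1b_2\ge N_B,\qquad S(z)\ge N,
\end{equation}
and \emph{optimal} if it minimises $F$ among admissible profiles. Optimal profiles exist and are finite in number.

The profile of a pair $(A,B)$ is given by $a_i=\#\pi_iA$, $b_i=\#\pi_iB$, and $p_i=\#(\pi_iA\cap\pi_iB)$. It is admissible, because $A\subset\pi_1A\times\pi_2A$, $B\subset\pi_1B\times\pi_2B$, and these two products share $p_1p_2$ points. By \eqref{eq:lines} and \eqref{eq:three}, it satisfies $P(A,B)\ge2F(z)$.

\begin{proposition}\label{prop:equiv}
For each admissible profile $z$, there are disjoint sets $A_z$ and $B_z$ of sizes $N_A$ and $N_B$, contained respectively in
\[
R_A=\Z^2\cap\big((p_1-a_1,p_1]\times(0,a_2]\big),\qquad R_B=\Z^2\cap\big((0,b_1]\times(p_2-b_2,p_2]\big),
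\]
with $P(A_z,B_z)\le2F(z)$. Consequently, $f$ is the minimum of $F$ over admissible profiles, and a pair of sizes $N_A,N_B$ is a minimiser if and only if its profile is optimal and $A$, $B$, $A\cup B$ are line-convex.
\end{proposition}

\begin{proof}
Order $\Z^2$ by columns from left to right, and each column from top to bottom. The set $O=R_A\cap R_B$ has $p_1p_2$ points. It is the lower right corner of $R_A$ and the upper left corner of $R_B$. Let $A^+$ consist of $R_A\setminus O$ and the first $(N_A-a_1a_2+p_1p_2)_+$ points of $O$, and let $B^+=(R_A\cup R_B)\setminus A^+$. By \eqref{eq:adm},
\[
\#A^+\ge N_A,\qquad \#B^+=\min\{b_1b_2,\,S(z)-N_A\}\ge N_B.
\]
The sets $A^+$, $B^+$, and $A^+\cup B^+$ are line-convex, so $P(A^+,B^+)\le2F(z)$.

Let $A_z$ be the last $N_A$ points of $A^+$ and $B_z$ the first $N_B$ points of $B^+$. No point of $B^+$ is the left or upper neighbour of a point of $A^+$, since both points would then lie in $O$, in the wrong order. Delete the points of $A^+\setminus A_z$ in increasing order. When deleted, each of them has neither a left nor an upper neighbour in the current union, so no term in \eqref{eq:three} increases. The same holds, with right and lower neighbours, when the points of $B^+\setminus B_z$ are deleted in decreasing order. Hence $P(A_z,B_z)\le2F(z)$. The remaining assertions follow from the equality case of \eqref{eq:lines}.
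\end{proof}

We call a profile \emph{aligned} if $p_2=\min\{a_2,b_2\}$. After exchanging the names of the two sets if $b_2>a_2$, an aligned profile reads $(a,H;b,h;p,h)$ with $h\le H$. We then denote by $V$ and $U$ the sizes of the first and of the second set, so that $\{U,V\}=\{N_A,N_B\}$, and we put $w=b-p$. In this notation,
\begin{equation}\label{eq:aligned}
F=a+H+\beta w+\gamma(b+h),\qquad S=aH+wh,
\end{equation}
and admissibility means that $bh\ge U$ and $aH\ge M:=V+(U-wh)_+$.

\begin{lemma}\label{lem:align}
Let $z$ be optimal with $p_1\le p_2$, and let $t=\min\{p_1,a_2-p_2,b_2-p_2\}$. Replacing $(p_1,p_2)$ by $(p_1-t,p_2+t)$ gives an aligned optimal profile $z'$ with $S(z')\ge S(z)+t^2$.
\end{lemma}

\begin{proof}
The value of $F$ is unchanged and $(p_1-t)(p_2+t)\le p_1p_2-t^2$. If $z'$ were not aligned, then $t=p_1$. We could then increase its last entry without changing $S$, and this would lower $F$.
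\end{proof}

\section{Minimal perimeter}\label{sec:perimeter}

\begin{proof}[Proof of Theorem \ref{thm:main}.i--ii]
\textbf{Step 1: Upper bound.} Given $h\ge1$, the profile
\begin{equation}\label{eq:zphi}
\big(\ce{N_A/h},h;\ce{N_B/h},h;p,h\big),\qquad p=\ce{N_A/h}+\ce{N_B/h}-\ce{N/h}\in\{0,1\},
\end{equation}
is admissible, and $F$ takes the value $\varphi(h)$ on it. Next, let $(h,w)$ be in the range of \eqref{eq:formula}, and put $s=s(h,w)$ and $b=\ce{N_B/h}$. Then $b\le h\le\lfloor s/2\rfloor$, and $\ce{s/2}\lfloor s/2\rfloor=\lfloor s^2/4\rfloor\ge N_A+(N_B-wh)_+$. Therefore
\begin{equation}\label{eq:zpsi}
\big(\ce{s/2},\lfloor s/2\rfloor;b,h;b-w,h\big)
\end{equation}
is an admissible profile, and $F$ takes the value $\psi(h,w)$ on it. This proves ``$\le$'' in \eqref{eq:formula}, and it shows that ii follows from i.

\textbf{Step 2: Lower bound.} Among the optimal profiles, choose one with the largest $S$. After exchanging the axes if necessary, $p_1\le p_2$. By Lemma \ref{lem:align} the profile is aligned, and we write it as $(a,H;b,h;p,h)$ with $p\le h\le H$. As long as $H>h$ and $a<H$, we replace $(a,H)$ by $(a+1,H-1)$. This preserves $F$ and does not decrease $aH$. We may thus assume that $H=h$ or $a\ge H$.

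\emph{Case 1: $H=h$.} Here $(a+w)h\ge N$, so
\[
f=\gamma(a+b)+\beta(a+w)+(1+\gamma)h\ge\varphi(h).
\]

\emph{Case 2: $H>h$ and $p>H-h$.} Since $(a+w)H\ge N$ and $p+h\ge H+1$,
\[
f=a+w+H+\gamma(p+h)\ge\ce{N/H}+(1+\gamma)H+\gamma\ge\varphi(H).
\]

\emph{Case 3: $H>h$ and $p\le H-h$.} We claim that $b\le h$. Otherwise, $(b-1)(h+1)\ge bh$ and $w\ge1$. If $p\ge1$, the profile $(a,H;b-1,h+1;p-1,h+1)$ is admissible, with the same $F$ and a larger $S$. If $p=0$, the profile $(a,H;b-1,h+1;0,h+1)$ is admissible, with a smaller $F$. Both are impossible.

We also have $M>a(H-1)\ge H(H-1)$, since otherwise $H$ could be lowered. As $M\le V+ph$, we get
\[
V>H(H-1)-(H-h)h=h^2+H(H-h-1)\ge h^2\ge bh\ge U.
\]
Hence $V=N_A$, $U=N_B$, and $N_B\le h^2<N_A$. Finally, $a+H\ge\ce{2\sqrt M}$ and \eqref{eq:aligned} give $f\ge\psi(h,\min\{w,\ce{N_B/h}\})$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:equal}]
For $N_A=N_B=n$ we have $f=\min_h\varphi(h)$. Put $e(h)=2\ce{n/h}+(1+\gamma)h$ and $W=\ce{2n/h}$. Then $\varphi(h)\le e(h)$, with equality if $W$ is even. Let $W$ be odd, so that $\varphi(h)=W+(1+\gamma)h+\gamma$.

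If $W\ge h$, the even number $(W-1)(h+1)$ is at least $Wh-1$, hence at least $2n$. Thus $e(h+1)\le W-1+(1+\gamma)(h+1)=\varphi(h)$. If $W<h$, then $(W+1)(h-1)\ge Wh\ge2n$, and $e(h-1)\le W+1+(1+\gamma)(h-1)<\varphi(h)$. It follows that $\min\varphi=\min e$.
\end{proof}

\section{Distance from the Wulff shapes}\label{sec:wulff}

In this section, all constants depend on $\beta$ only. We associate with the Wulff shapes the real vectors
\begin{align*}
z_X&=(N_A/H_X,H_X;N_B/h_X,h_X;0,h_X)\qquad(X=\I,\II),\\
z_\III&=(H_\III,H_\III;h_\III,h_\III;h_\III,h_\III).
\end{align*}
They satisfy $F(z_X)=E_X$ and $S(z_X)=N$. Rounding all entries up gives an admissible profile, so $f\le E+4$.

\begin{proposition}\label{prop:stab}
One has $\eps\ge0$. There are $N_0,\eps_0,C>0$ such that the following holds for $N\ge N_0$. For each optimal profile $z$, possibly after exchanging the axes, there is a type $X$ with
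\[
E_X\le f\qquad\text{and}\qquad|z-z_X|\le C\sqrt\eps\,N^{1/4},
\]
and $b_1,b_2$ differ from the corresponding entries of $z_X$ by at most $CN_B^{1/4}$. We say that $z$ has \emph{type} $X$. If $\eps<\eps_0$, then in addition:
\begin{enumerate}[label={\rm(\arabic*)}]
\item if $X=\III$, then $f\ge\ce{2\sqrt N}+\gamma\ce{2\sqrt{N_B}}$;
\item if $X=\II$, then $(a_1,a_2;b_1,b_2;0,b_2)$ is an optimal profile.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: A convex combination.} Assume $p_1\le p_2$, and let $t$ and $z'=(a,H;b,h;p,h)$ be given by Lemma \ref{lem:align}. Set $\lambda=\min\{1,wh/U\}$. By admissibility,
\begin{equation}\label{eq:xi}
a=\frac{N-\lambda U}H+\xi_1,\qquad w=\frac{\lambda U}h+\xi_2,\qquad b=\frac Uh+\xi_3
\end{equation}
with $\xi_1,\xi_2,\xi_3\ge0$. Inserting this into \eqref{eq:aligned}, we find
\begin{equation}\label{eq:convex}
f=(1-\lambda)G_0+\lambda G_1+\xi_1+\beta\xi_2+\gamma\xi_3,
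\end{equation}
where
\[
G_0=\frac NH+H+\gamma\Big(\frac Uh+h\Big),\qquad G_1=\frac VH+H+\frac Uh+\gamma h.
\]
Let $Y=\II$ if $U\le\gamma V$, and $Y=\I$ otherwise. The identity $\frac1x=\frac1y-\frac{x-y}{y^2}+\frac{(x-y)^2}{xy^2}$ yields
\begin{align}
G_0&=2\sqrt N+2\gamma\sqrt U+\frac{(H-\sqrt N)^2}H+\gamma\frac{(h-\sqrt U)^2}h,\label{eq:G0}\\
G_1&=E_Y+\Big(1-\frac V{H_Y^2}\Big)(H-h)+\frac V{H_Y^2}\frac{(H-H_Y)^2}H+\frac U{h_Y^2}\frac{(h-h_Y)^2}h.\label{eq:G1}
\end{align}
By the choice of $Y$, we have $V/H_Y^2\le1$ and $U/h_Y^2\ge\gamma$. Hence $G_0\ge E_\III$ and $G_1\ge E_Y$, and \eqref{eq:convex} gives $\eps\ge0$ and $\xi_i\le C\eps$.

\textbf{Step 2: $G_0$ and $G_1$ cannot both be small.} We claim that
\begin{equation}\label{eq:gap}
V/H_Y^2\ge c\qquad\text{and}\qquad\max\{G_0,G_1\}\ge E+c\sqrt U.
\end{equation}
If $V\ge U$, then $V/H_Y^2\ge1/2$ and $\sqrt{2/(1+\gamma)}\le h_Y/\sqrt U\le1/\sqrt\gamma$. So the last terms of \eqref{eq:G0} and \eqref{eq:G1} add up to at least $c\sqrt U$, whatever the value of $h$.

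If $V<U$, then $Y=\I$ and $G_0\ge(2+\sqrt2\gamma)\sqrt N\ge E_\I+c\sqrt N$. By \eqref{eq:convex} we get $E_\I\le f\le E_\III+4$, which forces $V=N_B\ge cN$. This proves \eqref{eq:gap}. Note also that in this case $G_0>f$ for $N\ge N_0$.

\textbf{Step 3: Conclusion.} Let $X=\III$ if $G_0<G_1$, and $X=Y$ otherwise. Since $\min\{G_0,G_1\}\le f$, the case $V<U$ occurs only with $X=\I$. By \eqref{eq:G0}--\eqref{eq:gap}, we have $E_X\le f$ and
\[
\frac{(H-H_X)^2}H+\frac{(h-h_X)^2}h\le C\eps.
\]
As $H,h\ge1$ and $\eps\le4$, it follows that $H$ is comparable to $\sqrt N$, that $h$ is comparable to $\sqrt U$, and that
\[
|H-H_X|\le C\sqrt\eps\,N^{1/4},\qquad|h-h_X|\le C\sqrt\eps\,U^{1/4}.
\]
By \eqref{eq:gap}, the weight in \eqref{eq:convex} of the larger of $G_0$ and $G_1$ is at most $C\eps/\sqrt U$. Then \eqref{eq:xi} gives $b=U/h+O(\eps)$ and
\begin{align*}
a&=N/H+O(\eps),& w&=O(\eps)&&\text{if }X=\III,\\
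a&=V/H+O(\eps),& p&=O(\eps)&&\text{if }X=Y.
\end{align*}
This proves the asserted estimates for $z'$. They carry over to $z$, because $t^2\le S(z')-N=\xi_1H+\xi_2h\le C\eps\sqrt N$. If $\eps$ is small, the integer $w$, respectively $p$, vanishes. In view of \eqref{eq:aligned}, this gives (1) and (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.iii]
We may assume $N\ge N_0$. Let $(A,B)$ be a minimiser whose profile $z$ has type $X$. We show that it is close to a Wulff shape of the same type. Put $\rho=1+\sqrt\eps\,N^{1/4}$, and call a set \emph{negligible} if it has $O(\rho\sqrt N)$ points.

By connectedness, $R_A=\pi_1A\times\pi_2A$ and $R_B=\pi_1B\times\pi_2B$ are rectangles. Since $|z-z_X|\le C\rho$, the sets $R_B\setminus B$ and $(R_A\cup R_B)\setminus(A\cup B)$ are negligible. So $B=R_B$ and $A=R_A\setminus R_B$ up to negligible sets, and the sides of both rectangles agree with those of the Wulff shape up to $O(\rho)$. Only their relative position is left to be determined. It is irrelevant if $N_B=O(\rho\sqrt N)$. We may therefore assume that all four sides exceed a large multiple of $\rho$.

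Let $X\in\{\I,\II\}$. The intervals $\pi_1A$ and $\pi_1B$ share $O(\rho)$ points, and their union is an interval. Up to a reflection, $R_B$ thus begins within $O(\rho)$ of the right side of $R_A$. Moreover, $b_2-p_2=O(\rho)$, so all but $O(\rho)$ rows of $R_B$ are rows of $R_A$. This is the position of a Wulff shape, for a suitable value of the parameter $t$.

Let $X=\III$. Then $R_B\subset R_A$ up to $O(\rho)$ rows and columns. Let $d_-$ and $d_+$ be the numbers of columns of $R_A$ to the left and to the right of $R_B$. In each of the $p_2$ common rows, the interval occupied by $A$ lies on one side of the points of $B$. Hence $A\cup B$ misses at least $\min\{d_-,d_+\}\,p_2$ points of $R_A$. Since $b_2\le2p_2$, moving $R_B$ horizontally to the nearer side of $R_A$ changes it by a negligible set. The same holds vertically, and $R_B$ is then in a corner.

The last assertion of iii follows from the estimate on $b_1$ and $b_2$ in Proposition \ref{prop:stab}.
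\end{proof}

\section{Optimal rectangles}\label{sec:rect}

Let $\alpha>0$ be irrational. For $m\in\N$, let $(\ell_m,h_m)$ be the unique minimiser of $\ell+\alpha h$ among positive integers with $\ell h\ge m$, and set
\[
\Delta_m=\ell_m+\alpha h_m-2\sqrt{\alpha m}\ge0,\qquad\sigma_m=\ell_mh_m-m.
\]
Constants in this section depend on $\alpha$ only.

\begin{lemma}\label{lem:rect}
One has $\Delta_m\to0$, $h_m/\sqrt{m/\alpha}\to1$, and
\[
0<\limsup_{m\to\infty}m^{-1/3}\sigma_m<\infty.
\]
If $\alpha$ is a quadratic irrational, then $\Delta_m\le Cm^{-1/6}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The bound on $\Delta_m$.} Let $u/q$ be a convergent of $\alpha$ and $q'$ the next denominator, so that $|q\alpha-u|<1/q'\le1/q$. Put $h_*=\sqrt{m/\alpha}$. For $h_*\le h<h_*+q$,
\[
\frac mh+\alpha h=2\sqrt{\alpha m}+\alpha\frac{(h-h_*)^2}h\le\tau:=2\sqrt{\alpha m}+\frac{\alpha q^2}{h_*}.
\]
The numbers $\ell+\alpha\ce{h_*}+iu/q$, with $\ell\in\Z$ and $0\le i<q$, form a coset of $q^{-1}\Z$. Each is within $1/q$ of $\ell+\alpha(\ce{h_*}+i)$. So there are integers $\ell$ and $h\in[h_*,h_*+q)$ with $\tau\le\ell+\alpha h\le\tau+3/q$. They satisfy $\ell\ge m/h$, whence
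\begin{equation}\label{eq:Delta}
\Delta_m\le C\big(q^2m^{-1/2}+q^{-1}\big).
\end{equation}
As $q$ can be taken arbitrarily large, $\Delta_m\to0$. For quadratic $\alpha$ the ratios $q'/q$ are bounded, and we can take $q$ comparable to $m^{1/6}$. The asymptotics of $h_m$ follow from
\begin{equation}\label{eq:aspect}
(\ell_m-\alpha h_m)^2\le(\ell_m+\alpha h_m)^2-4\alpha m\le C\sqrt m\,\Delta_m.
\end{equation}

\textbf{Step 2: Upper bound on $\sigma_m$.} For large $m$, choose the convergent with $q\le m^{1/6}<q'$. Then \eqref{eq:Delta} and \eqref{eq:aspect} give $|\ell_m-\alpha h_m|\le Cm^{1/4}q^{-1/2}$. Both pairs $(\ell_m\mp u,h_m\pm q)$ have positive entries, and one of them has a smaller value of $\ell+\alpha h$ than $(\ell_m,h_m)$. The product of its entries is therefore less than $m$. This implies
\[
\sigma_m<|q\ell_m-uh_m|+uq\le q|\ell_m-\alpha h_m|+\frac{h_m}{q'}+uq\le Cm^{1/3}.
\]

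\textbf{Step 3: Lower bound on $\sigma_m$.} Let $q$ be a large denominator, and let $q^6\le m\le q^6+q^3$. By \eqref{eq:Delta} and \eqref{eq:aspect},
\[
\ell_m+\alpha h_m=2\sqrt\alpha\,q^3+O(1),\qquad|\ell_m-\alpha h_m|\le Cq.
\]
These conditions leave at most $Cq$ pairs of integers. So one pair is optimal for at least $cq^2$ values of $m$. The smallest of these values has $\sigma_m\ge cq^2-1$, and $m^{1/3}\le2q^2$.
\end{proof}

\section{Fluctuation laws for minimisers}\label{sec:law}

We now prove Theorem \ref{thm:main}.iv--v. This also completes the proof of Corollary \ref{cor:equal}, since $2\sqrt{1+\gamma}<2+\sqrt2\gamma$ shows that $r=1$ falls under case (a).

Constants may now depend on $\beta$ and on $r$ or $J$, but not on the small parameter $\delta$ used below. The size $N$ is always large. We repeatedly use two facts. First, since the $E_X$ scale like $\sqrt N$, the type $X$ of an optimal profile satisfies $E_X=E$. Second, if $\beta\notin\Q$, all optimal profiles have the same value of $p_1+p_2$.

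\subsection{Type I with irrational $\beta$}

Let $\beta\notin\Q$ and $N_B/N_A\in J$, with $J$ as in Theorem \ref{thm:main}.v. Every optimal profile $z$ has type I. Writing $h=p_2$, one checks the identity
\[
F(z)=\frac Nh+(1+\gamma)h+\gamma p_1+\Big(1-\frac{a_1}h\Big)(a_2-h)+\Big(1-\frac{b_1}h\Big)(b_2-h)+\frac{S(z)-N}h.
\]
The first two terms add up to at least $E_\I$. By Proposition \ref{prop:stab}, both $a_1/h$ and $b_1/h$ are at most $\frac{1+\gamma}{1+r}+o(1)\le1-c$. Hence
\begin{equation}\label{eq:rigid}
p_1+(a_2-h)+(b_2-h)+\frac{S(z)-N}h\le C\eps.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}.v]
The sum $p_1+p_2$ is fixed, so \eqref{eq:rigid} determines $a_2$, $b_2$, and $p_2$ up to $O(1)$. Moreover,
\[
(a_1a_2-N_A)+(b_1b_2-N_B)=S(z)-N+p_1p_2=O(\sqrt N),
\]
which determines $a_1$ and $b_1$ up to $O(1)$. By connectedness, every minimiser therefore agrees, up to an isometry and $O(\sqrt N)$ points, with one fixed pair of adjacent rectangles of equal height.
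\end{proof}

If $\eps$ is small, \eqref{eq:rigid} shows that, up to exchanging the axes, every optimal profile has the form
\begin{equation}\label{eq:flat}
(a,h;b,h;0,h),\qquad\sigma_A:=ah-N_A\le C\eps h,\quad\sigma_B:=bh-N_B\le C\eps h.
\end{equation}

\begin{lemma}\label{lem:corner}
In this situation, $\Phi\ge\sigma_B-1$.
\end{lemma}

\begin{proof}
We have $2\sigma_B\le b<h$. Place an $a\times h$ rectangle next to a $b\times h$ rectangle $R$. Obtain $A$ from the first one by deleting the top $\sigma_A$ points of its outer column. Obtain $B$ from $R$ by deleting the top $\sigma_B$ points of its outer column, and $B'$ by deleting the outermost $\sigma_B$ points of its top row. By Proposition \ref{prop:equiv}, $(A,B)$ and $(A,B')$ are minimisers.

Let $T$ be an isometry. If $TR\ne R$, then $TR\setminus R$ has at least $b$ points, and $\#(TB'\setminus B)\ge b-\sigma_B\ge\sigma_B$. If $TR=R$, then $T$ maps rows to rows. The segments missing from $B$ and $TB'$ are then perpendicular, and $\#(B\triangle TB')\ge2\sigma_B-2$.
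\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.iv{\rm(a)} for $\beta\notin\Q$]
Here $r>\gamma$. Apply Lemma \ref{lem:rect} with $\alpha=(1+\gamma)/(j+k)$. Comparison with the profile $(k\ell_m,h_m;j\ell_m,h_m;0,h_m)$ gives
\begin{equation}\label{eq:eps}
\eps\le(j+k)\Delta_m\to0.
\end{equation}
So every optimal profile has the form \eqref{eq:flat}. Since $k\sigma_B-j\sigma_A=(kb-ja)h$, we must have $kb=ja$, that is, $(a,b)=(k\ell,j\ell)$ for an integer $\ell$. Then $F=(j+k)(\ell+\alpha h)$ and $\ell h\ge m$, so $(\ell,h)=(\ell_m,h_m)$. Up to isometries, all minimisers thus lie in the same pair of adjacent rectangles. Together with Lemma \ref{lem:corner}, this yields
\[
j\sigma_m-1\le\Phi(km,jm)\le2(j+k)\sigma_m,
\]
and Lemma \ref{lem:rect} concludes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}.v]
Let $r=j/k\in J_\beta$. Fix a small $\delta>0$, and take $N_A=km$ and $N_B=jm-\lfloor\delta\sqrt m\rfloor$. The same comparison profile gives $\eps\le C\delta+o(1)$, so \eqref{eq:flat} holds. Now
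\[
k\sigma_B-j\sigma_A=(kb-ja)h+k\lfloor\delta\sqrt m\rfloor.
\]
Again $kb=ja$, and hence $\sigma_B\ge\lfloor\delta\sqrt m\rfloor$. Lemma \ref{lem:corner} gives $\Phi\ge\delta\sqrt m-2$.
\end{proof}

\subsection{Stretching a minimiser}

From now on, $(N_A,N_B)=(km,jm)$. For any two optimal profiles $z$ and $\tilde z$,
\begin{equation}\label{eq:overlap}
\Phi\ge N_B-\tilde b_1\max\{b_1,b_2\}.
\end{equation}
Indeed, $B_z\cap TB_{\tilde z}$ lies in a rectangle with one side at most $\tilde b_1$ and the other at most $\max\{b_1,b_2\}$.

\begin{lemma}\label{lem:stretch}
Let $X=\III$, or let $X=\I$ and $\beta\in\Q$. Suppose that $z$ is optimal, that $|z-z_X|\le1$, and that each inequality in \eqref{eq:adm} holds with a surplus of at least $\Sigma$. If $\Sigma$ is large enough, then $\Phi\ge c\sqrt{\Sigma N}$.
\end{lemma}

\begin{proof}
For $X=\III$, let $v=(0,0;-1,1;-1,1)$. For $X=\I$, let $v=(-k\nu,\mu;-j\nu,\mu;0,\mu)$, where $\nu,\mu$ are positive integers with $\nu/\mu=(1+\gamma)/(j+k)$. In both cases $F(v)=0$, and the derivatives of $a_1a_2$, $b_1b_2$, and $p_1p_2$ at $z_X$ in the direction $v$ vanish. Passing from $z$ to $\tilde z=z+Kv$, with $K\in\N$, therefore changes these products by $O(K^2)$.

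Take $K=\lfloor c\sqrt\Sigma\rfloor$ with $c$ small. Since $\Sigma\le b_1b_2-N_B\le C\sqrt N$, the vector $\tilde z$ is a profile. It is admissible, hence optimal. We have $\tilde b_1\le b_1-K$ and $b_1\max\{b_1,b_2\}=N_B+O(\sqrt N)$. So \eqref{eq:overlap} gives $\Phi\ge cK\sqrt N-C\sqrt N$.
\end{proof}

\subsection{The exponents $3/4$ and $1$}

Here we treat all remaining entries of the table except (b) with $\beta\notin\Q$. For $\kappa=1$ the upper bound is trivial. For $\kappa=3/4$ it follows from Theorem \ref{thm:main}.iii, since in cases (a) and (d) only one Wulff shape satisfies $E_X\le f$.

For the lower bounds, note that the vectors $\zeta_X=z_X/\sqrt m$ do not depend on $m$. By Dirichlet's theorem on simultaneous approximation, there is a sequence of integers $x\to\infty$ along which the distance from $x\zeta_X$ to $\Z^6$ tends to $0$ for all types $X$. Let $z_X^x\in\Z^6$ be the nearest point. It is a profile, since rounding preserves weak inequalities. Fix a small $\delta>0$ and set $m=x^2-\lfloor\delta x\rfloor$. For large $x$, each $z_X^x$ satisfies \eqref{eq:adm} with a surplus of at least $\delta x/2$, and
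\[
|z_X^x-z_X|\le C\delta,\qquad F(z_X^x)\le E_X+C\delta.
\]
In particular, $\eps\le C\delta<\eps_0$. We draw two conclusions.
\begin{enumerate}[label={\rm(O\arabic*)}]
\item If $\beta\in\Q$ and $E_X=E$, then $z_X^x$ is optimal. Indeed, $F$ takes values in the discrete group $\Z+\beta\Z$, and $f\ge E$.
\item If some optimal profile has type III, then $z_\III^x$ is optimal. Indeed, $F(z_\III^x)=\ce{2\sqrt N}+\gamma\ce{2\sqrt{N_B}}$, and Proposition \ref{prop:stab}(1) applies.
\end{enumerate}

\emph{Case {\rm(d)}, and case {\rm(a)} with $\beta\in\Q$.} By (O2) or (O1), Lemma \ref{lem:stretch} applies with $\Sigma=\delta x/2$. It gives $\Phi\ge c\sqrt\delta\,N^{3/4}$.

\emph{Case {\rm(b)} with $\beta\in\Q$.} By (O1), both $z_\III^x$ and $z_\I^x$ are optimal. Then \eqref{eq:overlap} gives $\Phi\ge N_B(1-h_\III/h_\I)-C\sqrt N\ge cN$.

\emph{Case {\rm(c)}.} We first find an optimal profile $(a,H;b,h;0,h)$ within $O(N^{1/4})$ of $z_\II$. For $\beta\in\Q$ it is provided by (O1). For $\beta\notin\Q$, let $(\ell,h)$ be the optimal rectangle of Section \ref{sec:rect} for $\alpha=\gamma$ and area $N_B$. Replace the last four entries of $z_\II^x$ by $(\ell,h;0,h)$. By Lemma \ref{lem:rect} and $r<\gamma$, the result is an admissible profile, and
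\[
f\le2x\sqrt k+2\sqrt{\gamma jm}+o(1)=xF(\zeta_\II)-\delta\sqrt{\gamma j}+o(1)<F(z_\III^x).
\]
So type III is excluded by (O2). Type I is excluded because $E_\I>E_\II$. Proposition \ref{prop:stab}(2) now provides the profile.

By optimality, $aH-N_A<H$ and $bh-N_B<h$. We can thus obtain $A$ and $B$ from an $a\times H$ and a $b\times h$ rectangle by shortening the leftmost and the rightmost column, respectively. Attach $B$ to the right side of $A$, once at the bottom and once at mid-height. Both pairs are minimisers by Proposition \ref{prop:equiv}. As $H-h\ge c\sqrt N$, the distance between the barycentres of $A$ and $B$ differs by at least $c\sqrt N$ between the two pairs. On the other hand, for two such pairs at distance $d$, this quantity differs by $O(d/\sqrt N)$. Hence $\Phi\ge cN$.

\subsection{The exponent $2/3$}

Finally, consider case (b) with $\beta\notin\Q$. It occurs, for instance, for $r=3/10$ and $\gamma=(13-2\sqrt{39})/3$. Let $\vartheta=\sqrt{j/(j+k)}$. The equation $E_\I=E_\III$ reads $\sqrt{1+\gamma}=1+\gamma\vartheta$, that is,
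\[
\gamma=\frac{1-2\vartheta}{\vartheta^2},\qquad\sqrt{1+\gamma}=\frac{1-\vartheta}\vartheta.
\]
So $\vartheta<1/2$, both $\vartheta$ and $\beta$ are quadratic irrationals, and the vectors $\omega_X=z_X/\sqrt N$, for $X=\I,\III$, have entries in $\Q(\vartheta)$. The sum $p_1+p_2$ equals $\vartheta/(1-\vartheta)$ for $\omega_\I$ and $2\vartheta$ for $\omega_\III$, and these numbers are different.

\emph{Upper bound.} All optimal profiles have the same $p_1+p_2$, hence the same type. The comparison \eqref{eq:eps} is still valid, and Lemma \ref{lem:rect} gives $\eps\le CN^{-1/6}$. By the proof of Theorem \ref{thm:main}.iii, all minimisers are within $CN^{3/4-1/12}=CN^{2/3}$ of the same Wulff shape.

\emph{Lower bound.} Write $\omega_X=u_X+\vartheta v_X$ with $u_X,v_X\in\Q^6$, and let $L$ be a common denominator of all their entries. For a convergent $y/x$ of $\vartheta$, we now define
\[
z_X^x=L(xu_X+yv_X)=Lx\,\omega_X+L(y-x\vartheta)v_X=Lx\,\omega_X+O(1/x).
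\]
For large $x$, this is the point of $\Z^6$ nearest to $Lx\,\omega_X$, hence a profile. Since $F$ is linear and $F(\omega_\I)=F(\omega_\III)$,
\[
F(z_\III^x)-F(z_\I^x)=L(y-x\vartheta)\,F(v_\III-v_\I).
\]
The left side is nonzero, because the two profiles have different values of $p_1+p_2$ and $\beta\notin\Q$. The sign of $y-x\vartheta$ alternates. So we can restrict to infinitely many convergents with $F(z_\III^x)<F(z_\I^x)$.

Fix a small $\delta>0$, and let $m$ be the largest integer with $N=(j+k)m\le(Lx)^2-\delta x^{2/3}$. For large $x$, both profiles satisfy \eqref{eq:adm} with a surplus of at least $c\delta x^{2/3}$, and $|z_X^x-z_X|\le C\delta x^{-1/3}$. Therefore
\begin{equation}\label{eq:close}
\eps\le C\delta x^{-1/3},\qquad0<F(z_\I^x)-f\le C\delta x^{-1/3}.
\end{equation}
Suppose that an optimal profile has type I. By Proposition \ref{prop:stab}, we then have $F(z_\I^x)-f=n_1+\beta n_2$ with integers $n_1,n_2$ and $|n_2|\le C\sqrt\delta\,x^{1/3}$. Liouville's inequality for the quadratic irrational $\beta$ gives
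\[
F(z_\I^x)-f\ge\frac c{1+|n_2|}\ge c\,\delta^{-1/2}x^{-1/3}.
\]
For small $\delta$, this contradicts \eqref{eq:close}. So the optimal profiles have type III, and $z_\III^x$ is optimal by the argument for (O2). Lemma \ref{lem:stretch} with $\Sigma=c\delta x^{2/3}$ yields $\Phi\ge c\sqrt\delta\,N^{2/3}$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{Cicalese}
M.~Cicalese, G.~P.~Leonardi. Maximal fluctuations on periodic lattices: an approach via quantitative Wulff inequalities. {\it Comm. Math. Phys.} {\bf 375} (2020), 1931--1944.

\bibitem{Duncan0}
P.~Duncan, R.~O'Dwyer, E.~B.~Procaccia. An elementary proof for the double bubble problem in $\ell^1$ norm. {\it J. Geom. Anal.} {\bf 33} (2023), Paper No.~31.

\bibitem{Duncan}
P.~Duncan, R.~O'Dwyer, E.~B.~Procaccia. Discrete $\ell^1$ double bubble solution is at most ceiling plus two of the continuous solution. {\it Discrete Comput. Geom.} (2023), doi:10.1007/s00454-023-00501-4; arXiv:2109.11879.

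\bibitem{Foisy}
J.~Foisy, M.~Alfaro, J.~Brock, N.~Hodges, J.~Zimba. The standard double soap bubble in $\mathbb R^2$ uniquely minimizes perimeter. {\it Pacific J. Math.} {\bf 159} (1993), 47--59.

\bibitem{FGS}
M.~Friedrich, W.~G\'orny, U.~Stefanelli. The double-bubble problem on the square lattice. {\it Interfaces Free Bound.} {\bf 26} (2024), 79--134. References are to the version arXiv:2109.01697.

\bibitem{FGS2}
M.~Friedrich, W.~G\'orny, U.~Stefanelli. A characterization of $\ell_1$ double bubbles with general interface interaction. arXiv:2311.07782.

\bibitem{FKS}
M.~Friedrich, L.~Kreutz, U.~Stefanelli. Crystallization in the Winterbottom shape and sharp fluctuation laws. arXiv:2509.05642.

\bibitem{HW}
G.~H.~Hardy, E.~M.~Wright. {\it An introduction to the theory of numbers}. Sixth edition. Oxford University Press, Oxford, 2008.

\bibitem{Hutchings}
M.~Hutchings, F.~Morgan, M.~Ritor\'e, A.~Ros. Proof of the double bubble conjecture. {\it Ann. of Math. (2)} {\bf 155} (2002), 459--489.

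\bibitem{Mainini}
E.~Mainini, P.~Piovano, U.~Stefanelli. Finite crystallization in the square lattice. {\it Nonlinearity} {\bf 27} (2014), 717--737.

\bibitem{Morgan98}
F.~Morgan, C.~French, S.~Greenleaf. Wulff clusters in $\mathbb R^2$. {\it J. Geom. Anal.} {\bf 8} (1998), 97--115.

\bibitem{Reichardt}
B.~W.~Reichardt. Proof of the double bubble conjecture in $\mathbb R^n$. {\it J. Geom. Anal.} {\bf 18} (2008), 172--191.

\bibitem{Schmidt}
B.~Schmidt. Ground states of the 2D sticky disc model: fine properties and $N^{3/4}$ law for the deviation from the asymptotic Wulff shape. {\it J. Stat. Phys.} {\bf 153} (2013), 727--738.

\bibitem{Wecht}
B.~Wecht, M.~Barber, J.~Tice. Double crystals. {\it Acta Cryst. Sect. A} {\bf 56} (2000), 92--95.

\end{thebibliography}

\end{document}
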